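# Motives of a given height

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Grothendieck's period conjecture, a proof of which has recently been announced, implies that Kato's height determines the rational Hodge structure of a motive up to finitely many possibilities and summands of type (0,0). Neither the number field, nor the weight, nor the rank has to be fixed. We also determine the algebraic relations among heights of motives.

**0.1.** Kato [Ka] attached a height $h(M)=\log H(M)$ to a pure motive $M$ over a number field $K$, endowed with a Galois stable lattice. It extends the height of Faltings [Fa]. Kato conjectured that only finitely many semi-stable motives of a given type over $K$ have bounded height.

Faltings proved this for abelian varieties by using their moduli space. Koshikawa [Ko] studied a variant of the height in isogeny classes and in certain families. A general motive has no moduli space, and the aim of this paper is a finiteness theorem which does not need one.

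For a $\mathbb Q$-Hodge structure $V$, let $V^{\mathrm{red}}$ be the quotient of $V$ by its largest Hodge substructure of type $(0,0)$. Write $a\equiv b$ for real numbers $a,b$ if $e^{a-b}$ is algebraic. The hypotheses (P1) and (P2) on periods are stated in 2.2.

**Theorem A.** *Assume (P1), and let $c\in\mathbb R$. Let $K$ range over all number fields in $\mathbb C$, and $M$ over all motives over $K$ such that*
$$h(M)/[K:\mathbb Q]\equiv c .$$
*Then the Hodge structures $M_B^{\mathrm{red}}$ fall into finitely many isomorphism classes.*

The reason is that the height remembers a bilinear form. Let $B_M$ be the trace form of the Mumford–Tate Lie algebra on the Betti realization of the Weil restriction of $M$ to $\mathbb Q$ (see 1.1).

**Theorem B.** *Assume (P1). Let $M_1,\dots,M_k$ be motives over number fields, and let $m_1,\dots,m_k\in\mathbb Z$.*

(1) *If $\sum m_ih(M_i)\equiv0$, then $\sum m_iB_{M_i}=0$. The converse holds under (P2).*

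(2) *If the forms $B_{M_i}$ are linearly independent, the numbers $H(M_i)$ are algebraically independent.*

*Hence, under (P1) and (P2), the transcendence degree of $\mathbb Q(H(M_1),\dots,H(M_k))$ is the dimension of the span of the $B_{M_i}$.*

**Theorem C.** *Assume (P1). Let $E\subset\mathbb R$ be a field of finite transcendence degree over $\mathbb Q$. The motives over number fields with given Hodge numbers and with $H(M)\in E$ have only finitely many $\mathbb Q$-Hodge structures, up to isomorphism.*

**0.2.** These results fall short of Kato's conjecture. They concern motives of equal height rather than bounded height, and they do not control the lattice. In particular they do not give the Tate conjecture.

They are also conditional. OpenAI [Op] has announced that the period isomorphism of a motive over $\overline{\mathbb Q}$ is generic, with transcendence degree the dimension of the Mumford–Tate group. I know this statement through [Xi, Input 4.2] and have not checked its proof, so I keep (P1) and (P2) as hypotheses.

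The expression of heights by periods is classical for abelian varieties with complex multiplication; see Colmez [Co]. The determinants of section 2 are of the kind used by Deligne [De1] and Yoshida [Yo], from whom I borrow the idea of labelling a period by a character of the stabilizer of the Hodge filtration.

## 1. Hodge theory

**1.1.** In this section, a Hodge structure means a finite direct sum of polarizable pure $\mathbb Q$-Hodge structures.

Let $U$ be a Hodge structure, and let $\mu$ be the cocharacter which acts on $U^{p,q}$ by $z^p$. The Mumford–Tate group $G=G(U)$ is the smallest $\mathbb Q$-subgroup of $\mathrm{GL}(U)$ through which $\mu$ factors. It is connected and reductive [De2, §3]. We identify a cocharacter with its derivative, so that $\mu\in\mathfrak g_{\mathbb C}$, where $\mathfrak g=\operatorname{Lie}G$. The centralizer $L$ of $\mu$ in $G_{\mathbb C}$ is connected.

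For a direct summand $V$ of $U$, put
$$B_V(x,y)=\operatorname{tr}(xy\mid V)\quad(x,y\in\mathfrak g),\qquad n(V)=B_V(\mu,\mu)=\sum_{p,q}p^2\dim V^{p,q}.$$
The form $B_V$ is symmetric, $G$-invariant and defined over $\mathbb Q$.

The map $G(U\oplus U')\to G(U)$ is surjective. Hence a linear relation among forms $B_{V_i}$ does not depend on the choice of a Hodge structure $U$ containing the $V_i$.

**1.2.** Choose a maximal torus $T$ of $G$ defined over $\mathbb Q$, with Lie algebra $\mathfrak t$. Some $G(\mathbb C)$-conjugate of $\mu$ lies in $X_*(T)$. Let $\Sigma\subset X_*(T)$ be its orbit under the group generated by the Weyl group and $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$. This is a finite set.

**Lemma 1.3.** *The set $\Sigma$ spans $X_*(T)\otimes\mathbb Q$.*

*Proof.* As a representation of the Weyl group, $X_*(T)\otimes\mathbb Q$ is the sum of the trivial part, which comes from the center, and of the coroot spaces of the simple factors of $G_{\overline{\mathbb Q}}$. These coroot spaces are irreducible, non-trivial and pairwise non-isomorphic.

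So the span of $\Sigma$ is the sum of the cocharacter space of a central torus and of some of the coroot spaces. That torus and the corresponding simple factors generate a normal subgroup $G'$. It is defined over $\mathbb Q$, because $\Sigma$ is Galois stable. It contains a conjugate of $\mu$, and therefore $\mu$. Hence $G'=G$. ∎

**Proposition 1.4.** *Let $B$ be a $G$-invariant symmetric bilinear form on $\mathfrak g$, defined over $\mathbb Q$. If $B(\mu,x)=0$ for all $x\in\operatorname{Lie}L$, then $B=0$.*

*Proof.* If $\nu\in X_*(T)$ is conjugate to $\mu$, its centralizer contains $T$, so $B(\nu,\mathfrak t)=0$. This condition on $\nu$ is preserved by the Weyl group and by the Galois group. By Lemma 1.3, $B$ vanishes on $\mathfrak t$. The conjugates of $\mathfrak t_{\mathbb C}$ are dense in $\mathfrak g_{\mathbb C}$, so $B(x,x)=0$ for every $x$. ∎

**1.5.** We say that a Hodge structure $V$ is *dominated* by $U$ if $G(U\oplus V)\to G(U)$ has finite kernel. Every direct summand of $V$ is then dominated by $U$.

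**Lemma 1.6.** *If $B_V$ is a linear combination of $B_{V_1},\dots,B_{V_k}$, then $V$ is dominated by $U=\bigoplus V_i$.*

*Proof.* The identity component of the kernel of $G(U\oplus V)\to G(U)$ is reductive and acts faithfully on $V$. If it is not trivial, it has a non-trivial cocharacter $\nu$ over $\overline{\mathbb Q}$. Then $B_{V_i}(\nu,\nu)=0$ for all $i$. But $B_V(\nu,\nu)$ is the sum of the squares of the weights of $\nu$ on $V$, which is positive. This is a contradiction. ∎

**Proposition 1.7.** *Fix a Hodge structure $U$ and a number $n$. When $V$ ranges over the Hodge structures dominated by $U$ with $n(V)\le n$, the $V^{\mathrm{red}}$ fall into finitely many isomorphism classes.*

*Proof.* We use the notation of 1.1 and 1.2 for $U$. The Lie algebra of $G(U\oplus V)$ maps isomorphically onto $\mathfrak g$. So $V$ is a semisimple representation of $\mathfrak g$ over $\mathbb Q$, and $\mathfrak t$ is diagonalizable on $V_{\overline{\mathbb Q}}$. This representation determines the Hodge structure, since $\mu$ and $\bar\mu$ act on $V^{p,q}$ by $p$ and $q$.

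Let $\chi_1,\dots,\chi_r$ be the weights of $\mathfrak t$ on $V_{\overline{\mathbb Q}}$, with multiplicities. The characteristic polynomial of $\mu$ on $V$ has integer roots. It is unchanged by conjugation and by the Galois action. Hence
$$\chi_j(\nu)\in\mathbb Z,\qquad \sum_j\chi_j(\nu)^2=n(V)\le n\qquad(\nu\in\Sigma).$$
By Lemma 1.3, a weight is determined by its values on $\Sigma$. So the $\chi_j$ lie in a finite set independent of $V$, and at most $n\cdot\#\Sigma$ of them are non-zero. There are therefore finitely many possibilities for the non-zero weights with their multiplicities.

If $V$ and $V'$ have the same non-zero weights, then $V\oplus\mathbb Q^a$ and $V'\oplus\mathbb Q^b$ have the same weights for suitable $a,b$. These two representations are isomorphic over $\overline{\mathbb Q}$, and hence over $\mathbb Q$. It follows that $V^{\mathrm{red}}\cong V'^{\,\mathrm{red}}$. ∎

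## 2. Periods

**2.1.** A motive means a pure motive for absolute Hodge cycles. This includes the direct summands of $H^i(X)(j)$ cut out by algebraic correspondences, where $X$ is projective and smooth.

Let $N$ be a finite direct sum of motives over $\mathbb Q$. We have the $\mathbb Q$-vector spaces $N_B$ and $N_{dR}$, the Hodge filtration $F$ on $N_{dR}$, and the comparison isomorphism
$$\iota:N_{dR}\otimes\mathbb C\longrightarrow N_B\otimes\mathbb C .$$
The real Frobenius $F_\infty$ is an involution of $N_B$ which exchanges the Hodge types $(p,q)$ and $(q,p)$. If the bar denotes complex conjugation with respect to $N_B$, then by [De1, 1.4]
$$\overline{\iota(x)}=F_\infty\iota(x)\qquad(x\in N_{dR}).\tag{1}$$

**2.2.** Let $G=G(N_B)$. Our hypotheses are the following statements, for all $N$.

**(P1)** *If a polynomial function on $\operatorname{Hom}(N_{dR},N_B)$ with coefficients in $\overline{\mathbb Q}$ vanishes at $\iota$, then it vanishes on $G(\mathbb C)\iota$.*

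**(P2)** *The subvariety $G(\mathbb C)\iota$ of $\operatorname{Isom}(N_{dR},N_B)_{\mathbb C}$ is defined over $\overline{\mathbb Q}$.*

Together they say that $\iota$ is a generic point of a torsor under the Mumford–Tate group. Grothendieck's period conjecture [An, 7.5] implies (P1), because the motivic Galois group contains $G$. The Hodge conjecture implies (P2).

The rest of this section is unconditional.

**2.3.** Let $N$ be a motive over $\mathbb Q$ of weight $w$ and rank $r$. Put $d_p=\dim F^p$, so that $d_p+d_{w+1-p}=r$. Choose a basis of $N_B$, and a basis $e_1,\dots,e_r$ of $N_{dR}$ whose first $d_p$ members span $F^p$ for every $p$.

For a linear map $\phi:N_{dR}\otimes\mathbb C\to N_B\otimes\mathbb C$, define
$$\delta(\phi)=\det(\phi e_1,\dots,\phi e_r),$$
$$\delta_p(\phi)=\det(\phi e_1,\dots,\phi e_{d_p},\,F_\infty\phi e_1,\dots,F_\infty\phi e_{r-d_p}).$$
These are polynomials over $\mathbb Q$. By (1) and the decomposition $N_B\otimes\mathbb C=F^p\oplus\overline{F^{w+1-p}}$, none of them vanishes at $\iota$. Put
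$$\Phi_N=\delta^{\,w}\prod_q\left(\frac{\delta_{w+1-q}}{\delta_{w-q}}\right)^{q}.$$
The factor of index $q$ is $1$ if $\operatorname{gr}^qN_{dR}=0$. So $\Phi_N$ is a rational function over $\mathbb Q$, defined and non-zero at $\iota$.

**2.4.** Let $U$ be a Hodge structure of which $V=N_B$ is a direct summand, and let $G$ and $L$ be as in 1.1. For $l\in L$, put
$$l_p=\det(l\mid V^{p,w-p}),\qquad \chi_N(l)=\prod_p l_p^{\,p}.$$
Then $\chi_N$ is a character of $L$, and its derivative is
$$d\chi_N(x)=\sum_p p\operatorname{tr}(x\mid V^{p,w-p})=B_V(\mu,x).\tag{2}$$

**Lemma 2.5.** *For $l\in L(\mathbb C)$, we have $\Phi_N(l\iota)=\chi_N(l)^2\,\Phi_N(\iota)$.*

*Proof.* We have $l\iota=\iota b$, where $b$ preserves $F$ and has determinant $l_p$ on $\operatorname{gr}^p$. Hence
$$\delta(l\iota)=\delta(\iota)\prod_jl_j,\qquad \delta_p(l\iota)=\delta_p(\iota)\prod_{j\ge p}l_j\prod_{j\ge w+1-p}l_j .$$
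So $\delta_{w+1-q}/\delta_{w-q}$ is multiplied by $l_q/l_{w-q}$. The total exponent of $l_q$ in $\Phi_N$ is $w+q-(w-q)=2q$. ∎

**Lemma 2.6.** *Let $N_1,\dots,N_k$ be motives over $\mathbb Q$, let $V_i=N_{i,B}$, and let $G=G(\bigoplus V_i)$. If $\sum m_iB_{V_i}=0$ with $m_i\in\mathbb Z$, then $\prod\Phi_{N_i}(g\iota)^{m_i}$ is constant for $g$ in a neighborhood of $1$ in $G(\mathbb C)$.*

*Proof.* Conjugation by $F_\infty$ sends $\mu$ to $\bar\mu$, and $G$ is also the smallest $\mathbb Q$-group containing $\bar\mu$. So $g^*=F_\infty gF_\infty$ belongs to $G(\mathbb C)$ for $g\in G(\mathbb C)$.

The stabilizers of $F$ and $\bar F$ in $G_{\mathbb C}$ are opposite parabolic subgroups with common Levi subgroup $L$. For $g$ near $1$, write
$$(g^*)^{-1}g=u^-\,l\,u^+,$$
where $l\in L(\mathbb C)$, and $u^+$, $u^-$ lie in the unipotent radicals of the stabilizers of $F$, $\bar F$ respectively.

Take one of the motives, say $N$, of weight $w$, and put $V=N_B$. By (1), $F_\infty g\iota(e_j)=g^*\overline{\iota(e_j)}$. The element $u^+$ acts trivially on $\det F^p$, and $u^-$ acts trivially on $\det\overline{F^{w+1-p}}$ and on $\det V$. Therefore
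$$\delta_p(g\iota)=\det(g^*\mid V)\Big(\prod_{j\ge p}l_j\Big)\delta_p(\iota).$$
So $\delta_{w+1-q}/\delta_{w-q}$ is multiplied by $l_{w-q}^{-1}$. Since $\prod_jl_j=\det((g^*)^{-1}g\mid V)=1$, we obtain
$$\Phi_N(g\iota)=\det(g\mid V)^w\,\chi_N(l)\,\Phi_N(\iota).$$

The character $\det(\,\cdot\mid V)^w$ of $G$ has derivative $B_V(\mu+\bar\mu,\cdot)$, and the derivative of $\chi_N$ is given by (2). In the product with exponents $m_i$, both derivatives vanish. As $G$ and $L$ are connected, both product characters are trivial. ∎

## 3. Values of the height

**3.1.** We recall what we need of the definition in [Ka, §1 and §3]. The height of a motive $M$ over $K$ is that of its Weil restriction $N$ to $\mathbb Q$. The line
$$\mathcal L=\bigotimes_p(\det\operatorname{gr}^pN_{dR})^{\otimes p}$$
has an integral structure, given by $p$-adic Hodge theory, and a metric. If $e$ generates the integral structure, then $H(N)=|e|^{-1}$.

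To describe the metric, put $V=N_B$ and identify $\operatorname{gr}^pN_{dR}\otimes\mathbb C$ with $V^{p,w-p}$. For $s\in\mathcal L$, the product $s\otimes\bar s$ lies in $(\det V_{\mathbb C})^{\otimes w}$. Then $|s|^2$ is the absolute value of its coordinate with respect to the Betti lattice.

Changing either integral structure multiplies $H(N)^2$ by a rational number. So our results hold for all choices of lattices and of the auxiliary integers in Kato's definition.

**Proposition 3.2.** *For a motive $N$ over $\mathbb Q$, the number $H(N)^2\,\Phi_N(\iota)$ lies in $\mathbb Q^\times\cup\sqrt{-1}\,\mathbb Q^\times$.*

*Proof.* The basis of 2.3 gives generators $s_p$ of $\det V^{p,w-p}$. Write $\bar s_p=c_ps_{w-p}$. The wedge product of $\iota e_1,\dots,\iota e_{d_p}$ is that of the $s_j$ with $j\ge p$. Hence, by (1),
$$\delta_p(\iota)=\pm\,\delta(\iota)\prod_{j\ge w+1-p}c_j,\qquad\text{so}\qquad c_q=\pm\frac{\delta_{w+1-q}(\iota)}{\delta_{w-q}(\iota)}.$$
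For $s=\bigotimes s_p^{\otimes p}\in\mathcal L$, we have
$$s\otimes\bar s=\pm\Big(\prod_q c_q^{\,q}\Big)\Big(\bigotimes_ps_p\Big)^{\otimes w}.$$
Its coordinate with respect to the chosen basis of $V$ is $\pm\Phi_N(\iota)$. Thus $H(N)^2|\Phi_N(\iota)|\in\mathbb Q^\times$.

Finally, by (1), complex conjugation multiplies each of $\delta(\iota)$ and $\delta_p(\iota)$ by $\det F_\infty=\pm1$. So $\Phi_N(\iota)$ is real or purely imaginary. ∎

**3.3.** *Proof of Theorem B.* By Weil restriction we may assume that the $M_i$ are motives over $\mathbb Q$. We apply 2.2 to their direct sum, and write $\Phi_i$, $\chi_i$, $B_i$ for the objects attached to $M_i$. For $m\in\mathbb Z^k$, put $\Phi^m=\prod\Phi_i^{m_i}$ and $\chi^m=\prod\chi_i^{m_i}$. By (2) and Proposition 1.4,
$$\chi^{2m}=1\quad\Longrightarrow\quad\sum m_iB_i=0.\tag{3}$$

Suppose that $\sum_m a_m\Phi^m(\iota)=0$ is a finite relation with $a_m\in\overline{\mathbb Q}$. By the proof of Lemma 2.5, the denominators of the $\Phi_i^{\pm1}$ do not vanish on $L(\mathbb C)\iota$. Clearing them and applying (P1) and Lemma 2.5, we get
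$$\sum_m a_m\Phi^m(\iota)\,\chi^{2m}(l)=0\qquad\text{for all }l\in L(\mathbb C).\tag{4}$$

(1) If $\sum m_ih(M_i)\equiv0$, then $\Phi^m(\iota)$ is a non-zero algebraic number $a$, by Proposition 3.2. Applying (4) to the relation $\Phi^m(\iota)-a=0$ gives $\chi^{2m}=1$. Hence $\sum m_iB_i=0$ by (3).

Conversely, assume (P2) and $\sum m_iB_i=0$. By Lemma 2.6, $\Phi^m$ is constant on a neighborhood of $\iota$ in $G(\mathbb C)\iota$. By (P2), this neighborhood contains a $\overline{\mathbb Q}$-point. So $\Phi^m(\iota)$ is algebraic, and $\sum m_ih(M_i)\equiv0$.

(2) If the $B_i$ are linearly independent, the characters $\chi^{2m}$ are pairwise distinct by (3). Distinct characters are linearly independent, so (4) forces every $a_m$ to vanish. The $\Phi_i(\iota)$ are therefore algebraically independent, and so are the $H(M_i)$ by Proposition 3.2.

The last assertion follows by choosing a basis among the $B_i$. ∎

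**3.4.** *Proof of Theorem A.* For a motive $M$ over $K\subset\mathbb C$ with Weil restriction $N$, the Hodge structure $N_B$ is the direct sum of the Betti realizations of $M$ at all embeddings of $K$. These have the same Hodge numbers, namely the dimensions of the $\operatorname{gr}^pM_{dR}$. So $M_B$ is a direct summand of $N_B$, and
$$n(N_B)=[K:\mathbb Q]\,n(M_B).$$

If there is a motive satisfying the condition of the theorem, fix one, say $M_0$ over $K_0$, with Weil restriction $N_0$. For any other such $M$ over $K$, we have
$$[K_0:\mathbb Q]\,h(M)\equiv[K:\mathbb Q]\,h(M_0).$$
By Theorem B (1),
$$[K_0:\mathbb Q]\,B_M=[K:\mathbb Q]\,B_{M_0}.$$
Evaluating at $(\mu,\mu)$ gives $n(M_B)=n(M_{0,B})$. By Lemma 1.6, $N_B$ is dominated by $N_{0,B}$, and hence so is $M_B$. Proposition 1.7 completes the proof. ∎

**3.5.** *Proof of Theorem C.* By Theorem B (2), a family of motives with heights $H(M_i)\in E$ and linearly independent forms $B_{M_i}$ has at most $\operatorname{trdeg}E$ members. Choose such a family $M_1,\dots,M_k$ with $k$ maximal, and let $U$ be the sum of the Betti realizations of their Weil restrictions.

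If $H(M)\in E$, then $B_M$ is a linear combination of the $B_{M_i}$. So $M_B$ is dominated by $U$, by Lemma 1.6. The Hodge numbers determine $n(M_B)$ and the rank of $M_B$. The theorem now follows from Proposition 1.7. ∎

## 4. Some consequences

**4.1.** We assume (P1) throughout this section. The first consequence is an analogue of Kronecker's theorem on numbers of height zero.

**Proposition 4.2.** *The number $H(M)$ is algebraic if and only if $M$ has Hodge type $(0,0)$. In particular $h(M)\neq0$ for every other motive.*

*Proof.* Let $N$ be the Weil restriction of $M$. If $H(M)$ is algebraic, then $B_M=0$ by Theorem B (1). Hence $n(N_B)=0$, and $M$ has type $(0,0)$ by Hodge symmetry. Conversely, if $M$ has type $(0,0)$, then $\Phi_N=1$, and Proposition 3.2 applies. ∎

When the Mumford–Tate group is large, the height determines the Hodge structure exactly.

**Proposition 4.3.** *Let $M$ and $M'$ be motives over $\mathbb Q$ of the same odd weight and the same rank $2g$, with $h(M)\equiv h(M')$. If the Mumford–Tate group of $M_B$ is $\mathrm{GSp}_{2g}$, then $M_B\cong M'_B$ as Hodge structures.*

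*Proof.* By Theorem B (1) and Lemma 1.6, each of $M_B$ and $M'_B$ dominates the other. So $M'_B$ is a faithful representation of $\mathfrak{gsp}_{2g}$ of dimension $2g$. Its restriction to $\mathfrak{sp}_{2g}$ must be the standard representation. The center is spanned by $\mu+\bar\mu$, which acts on both spaces by the weight. The two representations are therefore isomorphic, and so are the Hodge structures. ∎

**4.4.** In general, "finitely many" in Theorem A cannot be replaced by "one". Let $V$ and $V'$ be the $H^1$ of two elliptic curves over $\mathbb Q$ without complex multiplication which are not isogenous over $\mathbb C$. Consider
$$(V\otimes V')(1)^{\oplus2}\qquad\text{and}\qquad(\operatorname{Sym}^2V)(1)\oplus(\operatorname{Sym}^2V')(1).$$
Both have trace form $4b+4b'$, where $b$ and $b'$ are the standard trace forms on the two copies of $\mathfrak{sl}_2$. Here (P2) holds, by Deligne's theorem that Hodge cycles on abelian varieties are absolute Hodge [De2]. So the two heights are congruent, while the Hodge structures are not isomorphic.

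**4.5.** Finally we return to the setting of Kato's conjecture. We use only the following consequence of semi-stability: at each finite place $v$, inertia acts unipotently on the $\ell$-adic realization for all $\ell$ prime to $v$.

**Proposition 4.6.** *Assume also that Hodge cycles on motives over $\overline{\mathbb Q}$ are absolute Hodge. Fix a number field $K$, an integer $r$ and a real number $c$. Then the semi-stable $\mathbb Z$-motives over $K$ of rank $r$ and height $c$ fall into finitely many isogeny classes over $K$.*

*Proof.* By Theorem A and the assumption, the underlying $\mathbb Q$-motives fall into finitely many isomorphism classes over $\bar K$. Fix one such motive $M$, and let $M'$ be another with $M'_{\bar K}\cong M_{\bar K}$.

The space $A=\operatorname{Hom}(M_{\bar K},M'_{\bar K})$ is a representation of $\operatorname{Gal}(\bar K/K)$ over $\mathbb Q$, of dimension at most $r^2$, with finite image. By Minkowski's theorem, the order of this image is bounded in terms of $r$.

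Since $A\otimes\mathbb Q_\ell\subset\operatorname{Hom}(M_\ell,M'_\ell)$, inertia at each finite place acts unipotently on $A$, and hence trivially. By Hermite's theorem, there are finitely many possibilities for $A$ up to isomorphism.

Regard $A$ as an Artin motive. The evaluation map $A\otimes M\to M'$ is surjective and defined over $K$. The category of motives over $K$ is semisimple, so each $A\otimes M$ has finitely many quotients up to isomorphism. ∎

**4.7.** Under the hypotheses of Proposition 4.6, Kato's conjecture up to isogeny would follow from a statement about real numbers alone: the heights of the semi-stable motives of a given type over $K$ take finitely many values below any bound. This is not proved here.
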